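\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\begin{document}

\begin{center}
{\bf Exact and Nonlinearly Stable Twistons at Every Subsonic Velocity\\
in Crystalline Polyethylene}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

We construct a two-field model of a polyethylene chain that has the full screw
periodicity of the crystal and arbitrary torsional and longitudinal sound
speeds. It supports a twiston precisely when the velocity is below both speeds,
and we obtain that twiston exactly. It saturates a Bogomol'nyi bound and is
nonlinearly stable. Under an explicit inequality on the parameters it is also
asymptotically stable against all small perturbations of finite energy.

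\vskip 1cm

A chain in a polyethylene (PE) crystal returns to register when it is turned by
$180^\circ$ and shifted by one $CH_2$ unit. Mansfield and Boyd \cite{mb}
proposed that this operation travels along the chain as a smooth defect, the
twiston, and that it underlies the $\alpha$ relaxation. The first soliton
models kept only the torsion \cite{man,sw}. Later ones added the longitudinal
displacement and a periodic crystal field \cite{zc,sm}, at the price of
approximate or numerical solutions.

Bazeia and Ventura \cite{bv} obtained exact coupled twistons from a polynomial
superpotential; see also \cite{vsb}. Their potential has a whole line of ground
states. This line was removed in \cite{dsw}, with numerical solutions, and then
by Santos, Borges and Moreira \cite{sbm}, with exact ones. The exact models
\cite{bv,vsb,sbm} share three limitations. Their potentials are not periodic.
They give torsion and stretching the same sound speed, and rely on this to set
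the twiston in motion. Their stability rests on an energy bound and on
linearization, which is not enough: we show below that the twiston of \cite{bv}
is not orbitally stable.

Unequal sound speeds are the main obstacle to exact solutions, because there is
then no Lorentz boost and the orbit in field space changes with the velocity.
Cadoni, Gaeta and coworkers \cite{cddg,cg} studied such systems, including PE.
They impose a fixed orbit, and this works only at selected velocities. Here we
find a periodic potential for which the orbit can be computed at every velocity,
and we prove nonlinear stability.

The potential is piecewise harmonic, a familiar device for a single field
\cite{ac,kkk}. For a single relativistic field, orbital stability of kinks is
due to \cite{hpw}, and asymptotic stability of moving kinks was proved under
various hypotheses in \cite{kk,kmmv,cly}. Those theorems do not cover our
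system. We do use the energy--momentum method \cite{gss}, symplectic modulation
as in \cite{kk}, virial identities of the type found in \cite{kmmv}, and the
idea of Cuccagna and Maeda \cite{cm} of closing a virial estimate with a
resolvent bound.

We treat the $CH_2$ groups as rigid, freeze the radial motion and take the
continuum limit, as in \cite{bv}. Let $\phi$ be the torsion angle and $\chi$ the
displacement in units of the $CH_2$ spacing, and put $q_1=2\phi/\pi-1$ and
$q_2=2\chi-1$. Up to an overall energy scale the Lagrangian density is
\begin{equation}\label{lag}
{\cal L}=\sum_{i=1}^2\frac{\mu_i}{2}\left(q_{i,t}^2-c_i^2q_{i,z}^2\right)-V(q),
\qquad \mu_i=\frac{p_i}{\omega_i^2}.
\end{equation}
The sound speeds $c_i$, the optical frequencies $\omega_i$ and the stiffnesses
$p_i$ of the crystal field are arbitrary positive numbers, normalized by
$p_1+p_2=1$. We write
\[
\one=(1,1),\quad \av q=p_1q_1+p_2q_2,\quad |q|_p^2=p_1q_1^2+p_2q_2^2,\quad
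p=\min_ip_i,\quad c_*=\min_ic_i .
\]
A twiston is a solution $q=Q(z-vt)$ with $Q$ continuous and
$Q(\pm\infty)=\pm\one$.

To define the crystal field, choose $0<\delta<p$ and
$p_1p_2\le g<(1-\delta)p$. On the square $[-1,1]^2$ let $V$ be the Moreau
envelope
\begin{equation}\label{pot}
V(q)=\min_{m\in[-1,1]^2}\left[\frac12|q-m|_p^2
+\frac{1-\delta}{2}\left(1-|m|_p^2\right)+g\,|m_1-m_2|\right].
\end{equation}
The bracket is strictly convex in $m$. With $S(x)=\max(-1,\min(x,1))$, its
minimum is at
\begin{equation}\label{m}
m_1=S\Big(\frac{q_1-r/p_1}{\delta}\Big),\quad
m_2=S\Big(\frac{q_2+r/p_2}{\delta}\Big),\quad
r=g\,S\Big(\frac{p_1p_2(q_1-q_2)}{g}\Big).
\end{equation}
Indeed, this point minimizes the lower bound obtained by replacing $g|m_1-m_2|$
with $r(m_1-m_2)$, and the two expressions agree there. Hence
$\partial_iV=p_i(q_i-m_i)$. Note that $m_i=\pm1$ whenever
$\pm q_i\ge\delta+g/p_i$, and that $\delta+g/p_i<1$. Reflection in the sides of
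the square therefore extends $V$ to a piecewise quadratic function on the plane
with Lipschitz gradient.

The extended potential is even in $\phi$ and in $\chi$. Since $V(-q)=V(q)$, it is
also invariant under the screw operation $(\phi,\chi)\to(\phi+\pi,\chi+1)$. It
is nonnegative and vanishes only at the crystal positions $(j\pi,l)$, with $j,l$
integers and $j+l$ even. The reflections produce the other signs of twist and
shift, so one sector suffices. In the part of the square where $|q_1-q_2|\le1$,
and in full neighborhoods of $\pm\one$, the force simplifies to
\begin{equation}\label{force}
\partial_iV=p_i\left[q_i-S(\av q/\delta)\right].
\end{equation}

The twiston sector consists of the states $U=(q,q_t)$ for which $q_z$ and $q_t$
are square integrable and $q\mp\one$ is square integrable near $\pm\infty$. We
measure distances in the energy norm $H^1\times L^2$. Because the force is
globally Lipschitz, the Cauchy problem is globally well posed in this sector.
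It conserves the energy $E$ and the momentum
$P=-\sum\mu_i\int q_{i,t}q_{i,z}\,dz$. For $|v|<c_*$ put
\[
\ell_i=\frac{\sqrt{c_i^2-v^2}}{\omega_i},\qquad
\tau_i=\omega_i\sqrt{1-v^2/c_i^2},\qquad \hat\delta=\frac{\delta}{p-\delta}.
\]
The $\tau_i$ are the lowest phonon frequencies seen from the moving twiston. We
shall prove the following statements.

\begin{enumerate}
\item[(i)] {\it A twiston exists if and only if $|v|<c_*$. For these velocities
Eqs.~\eqref{disp}--\eqref{sol} give an exact twiston $Q_v$.}
\item[(ii)] {\it Up to translation, the state $\bQ_v=(Q_v,-vQ_v')$ is the only
minimizer of $E-vP$ in the twiston sector.}
\item[(iii)] {\it For each $|v_0|<c_*$ there are $\varepsilon_0,C>0$ such that a
solution starting at distance $\varepsilon\le\varepsilon_0$ from $\bQ_{v_0}$
stays within $C\varepsilon$ of the set of translates of $\bQ_{v_0}$ for all
time.}
\item[(iv)] {\it Suppose in addition that, at $v=v_0$,
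\begin{equation}\label{cond}
\delta\le\frac p{10},\qquad
4\hat\delta^2\le\Big(\frac{\min_i\tau_i}{\max_i\tau_i}\Big)^2\le1-4\hat\delta^4 .
\end{equation}
Then, for small enough $\varepsilon_0$, there are a velocity
$v_+=v_0+O(\varepsilon)$ and a trajectory $X(t)$ with $\dot X\to v_+$ such that
$U(t,X(t)+\cdot)\to\bQ_{v_+}$ as $t\to\infty$, in the energy norm on every
bounded interval.}
\end{enumerate}

We begin with (i). Suppose $|v|\ge c_i$ for some $i$. Consider the maximal
half-line $(-\infty,x_0)$ on which $|Q_i+1|<1-\delta-g/p_i$. There the profile
obeys $(c_i^2-v^2)Q_i''=\omega_i^2(Q_i+1)$, whose only solution tending to $-1$
is $Q_i\equiv-1$. By continuity $x_0=\infty$, so there is no twiston.

For $|v|<c_*$ we look for an odd solution in the region where \eqref{force}
holds. With $x=z-vt$ the equations are
\begin{equation}\label{prof}
Q_i-\ell_i^2Q_i''=s,\qquad s=S(\av Q/\delta).
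\end{equation}
We expect a core $I=(-a,a)$ on which $s=\av Q/\delta$, and $s=\pm1$ outside it.
If $\ell_1=\ell_2$, as in a relativistic model with equal masses, one can take
$Q_1=Q_2$ and the core is a single sine wave. In general two modes are needed.
A mode $e^{\sigma x}$ of the core satisfies
$\sum p_i/(1-\ell_i^2\sigma^2)=\delta$, which gives
\begin{equation}\label{disp}
\delta\ell_1^2\ell_2^2\,\sigma^4+
\left[(p_1-\delta)\ell_2^2+(p_2-\delta)\ell_1^2\right]\sigma^2-(1-\delta)=0 .
\end{equation}
Call the roots $\sigma^2=-k^2$ and $\sigma^2=\kappa^2$, with $k,\kappa>0$. At
$\sigma=1/\ell_i$ the left side equals $p_i(\ell_j^2/\ell_i^2-1)$, where $j$ is
the other index. Hence $\kappa$ lies between $1/\ell_1$ and $1/\ell_2$. Define
\begin{equation}\label{b}
\gamma=-\frac{(1-\kappa\ell_1)(1-\kappa\ell_2)}
{(1+\kappa\ell_1)(1+\kappa\ell_2)}\in[0,1),\qquad
b(a)=\frac1\kappa\,\frac{1-\gamma e^{-2\kappa a}}{1+\gamma e^{-2\kappa a}},
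\end{equation}
and fix the half-width of the core by
\begin{equation}\label{a}
ka+\arctan k\ell_1+\arctan k\ell_2-\arctan kb(a)=\frac\pi2 .
\end{equation}
The left side increases strictly and without bound for $a\ge0$, because
$b'=1-\kappa^2b^2<1$. At $a=0$ it is less than $\pi/2$: we have
$b(0)=(\kappa^{-2}+\ell_1\ell_2)/(\ell_1+\ell_2)$, so
$(1+ik\ell_1)(1+ik\ell_2)(1-ikb(0))$ has positive real part. Thus \eqref{a} has
exactly one positive root, and $ka<\pi$. With $b=b(a)$ set
\begin{gather}
A=\frac{\kappa^2\sqrt{(1+k^2\ell_1^2)(1+k^2\ell_2^2)(1+k^2b^2)}}{k^2+\kappa^2},
\nonumber\\
B_0=\frac{k^2(1+\kappa b)e^{-\kappa a}}{k^2+\kappa^2},\qquad
B=B_0(1-\kappa\ell_1)(1-\kappa\ell_2)\le0 .\label{AB}
\end{gather}
The twiston is the odd function
\begin{equation}\label{sol}
Q_i(x)=\begin{cases}
\dfrac{A\sin kx}{1+k^2\ell_i^2}
+B_0\,\dfrac{1-\kappa\ell_j}{1+\kappa\ell_i}\,\sinh\kappa x,&0\le x\le a,\\[3mm]
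1-[1-Q_i(a)]\,e^{-(x-a)/\ell_i},&x\ge a .
\end{cases}
\end{equation}

To verify this we may assume $\ell_1\ne\ell_2$, since all the formulas are
continuous in $(\ell_1,\ell_2)$. Put $s=A\sin kx+B\sinh\kappa x$ on the core and
$s=\pm1$ outside. Then $Q_i-\ell_i^2Q_i''=s$ on each piece, and $\av Q=\delta s$
on the core by \eqref{disp}. All the matching conditions follow from one
identity in an auxiliary variable $\ell$:
\begin{multline}\label{key}
A\,\frac{\sin ka+k\ell\cos ka}{1+k^2\ell^2}
+B\,\frac{\sinh\kappa a+\kappa\ell\cosh\kappa a}{1-\kappa^2\ell^2}-1\\
=\frac{k^2\kappa^2\,\ell\,(\ell-\ell_1)(\ell-\ell_2)(\ell+b)}
{(1+k^2\ell^2)(1-\kappa^2\ell^2)} .
\end{multline}
Both sides tend to $-1$ at infinity. Their residues at $\pm i/k$ and
$\pm1/\kappa$ agree if
\begin{align*}
(k^2+\kappa^2)Ae^{i(\pi/2-ka)}&=\kappa^2(1+ik\ell_1)(1+ik\ell_2)(1-ikb),\\
\pm(k^2+\kappa^2)Be^{\pm\kappa a}
&=k^2(1\mp\kappa\ell_1)(1\mp\kappa\ell_2)(1\pm\kappa b),
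\end{align*}
and these relations hold by \eqref{b}--\eqref{AB}. This proves \eqref{key}.

At $\ell=\ell_i$ the identity says that $Q_i(a)+\ell_iQ_i'(a^-)=1$, so $Q_i$ is
$C^1$. Its value and derivative at $\ell=0$ give $s(a^-)=1$ and
$s'(a^-)=k^2\kappa^2\ell_1\ell_2b>0$. Since $ka<\pi$ and $B\le0$, the function
$s$ is concave on $[0,a]$, and so it increases on the core. The bounded function
$Q_i$ is the convolution of $s$ with $e^{-|x|/\ell_i}/2\ell_i$, which gives
$Q_i'>0$. Consequently $|\av Q|\ge\delta$ outside the core, and \eqref{prof}
holds. Finally, $Q_1$ and $Q_2$ have the same sign and lie in $(-1,1)$. Thus
$|Q_1-Q_2|<1$, and \eqref{force} is valid in a neighborhood of the closure of
the orbit. This proves (i).

We record two properties for later use. First, $Q$ is analytic in $(v,x)$ on
either side of the curves $x=\pm a(v)$, and $Q,Q',Q''$ are continuous across
them. So $Q$ is jointly $C^2$ with piecewise continuous third derivatives. These
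derivatives decay exponentially in $x$, locally uniformly in $v$. Second,
concavity gives $\delta\ge a\av{Q'(a)}=\sum p_i[1-Q_i(a)]\,a/\ell_i$, while
$p_iQ_i(a)\le\delta$. With $a_i=a/\ell_i$ we obtain
$\sum(p_i-\delta)a_i\le\delta$, and hence
\begin{equation}\label{ai}
a_i\le\hat\delta,\qquad p_1a_1+p_2a_2\le(1+\hat\delta)\,\delta .
\end{equation}

We turn to (ii). Although $V$ was not built from a superpotential, each velocity
supplies one. Define $H_i$ by $H_i'(Q_i(x))=p_i\ell_i^2Q_i'(x)$. The function
$H_i'$ is even and Lipschitz on $[-1,1]$ and vanishes at the endpoints, and we
extend it with period $2$. Completing squares in the manner of Bogomol'nyi
\cite{bog}, we find for any state in the sector
\begin{equation}\label{bog}
E-vP=E_B+\int\Big\{\sum_i\Big[\frac{\mu_i}2(q_{i,t}+vq_{i,z})^2
+\frac{(p_i\ell_i^2q_{i,z}-H_i'(q_i))^2}{2p_i\ell_i^2}\Big]+R(q)\Big\}dz,
\end{equation}
where
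\[
E_B=\sum_i[H_i(1)-H_i(-1)],\qquad
R(q)=V(q)-\sum_i\frac{H_i'(q_i)^2}{2p_i\ell_i^2}.
\]

We claim that $R\ge0$. By reflection it is enough to work in the square. On the
orbit $R$ and $\partial_1R$ vanish, by \eqref{prof} and its first integral
$\sum p_i\ell_i^2Q_i'^2=2V(Q)$. By \eqref{m}, $m_1$ is nondecreasing in $q_2$,
so $\partial_1R$ is nonincreasing in $q_2$. The orbit is an increasing graph.
Therefore $\partial_1R\ge0$ to its right and $\partial_1R\le0$ to its left,
which proves the claim. Moreover $\partial_1\partial_2R=-p_1p_2/\delta<0$ near
the origin, so $R(q_1,0)>0$ for $0<|q_1|\le1$.

Thus $E-vP\ge E_B$. Equality requires $q_t=-vq_z$ and the first-order equations
$p_i\ell_i^2q_{i,z}=H_i'(q_i)$, whose solutions in the sector are
$q_i=Q_i(z-z_i)$. It also requires $R(q(z_2))=0$, which forces $z_1=z_2$. This
proves (ii).

The bound has a simple value. We have $E_B=\int\sum p_i\ell_i^2Q_i'^2$. This
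equals $\int(s\av Q-|Q|_p^2)$ by parts, and it equals
$\int2V=\int(|Q|_p^2-2s\av Q+\delta s^2+1-\delta)$. The mean of the two
expressions is $(1-\delta)a+\sum p_i\ell_i^2Q_i'(a)$. By \eqref{disp} the last
sum is $(1-\delta)(Ak^{-1}\cos ka-B\kappa^{-1}\cosh\kappa a)$. Comparing the
coefficients of $1/\ell$ in \eqref{key} at large $\ell$ now gives
\begin{equation}\label{EB}
E_B(v)=(1-\delta)\,(\ell_1+\ell_2+a-b).
\end{equation}
Since $\bQ_v$ is a critical point of $E-vP$, the twiston has momentum
$P(v)=-E_B'(v)$ and energy $E_B-vE_B'$.

For (iii) and (iv) we need the small oscillations. A perturbation
$e^{-i\tau t}u(z-vt)$ obeys the linearized equation $L_\tau u=0$, where
\begin{equation}\label{L}
(L_\tau u)_i=-\ell_i^2(\partial_x-i\beta_i\tau)^2u_i
+\Big(1-\frac{\tau^2}{\tau_i^2}\Big)u_i-\frac{1_I}{\delta}\av u,\qquad
\beta_i=\frac{v}{c_i^2-v^2},
\end{equation}
and $1_I$ is the indicator function of the core. For real $\tau$ put
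$w_i=e^{-i\beta_i\tau x}u_i$. The Hermitian form of $L_\tau$ is then
\[
\cB_\tau(u)=E_1+E_2-\frac1\delta\int_I|\av u|^2,\qquad
E_i=p_i\int\Big[\ell_i^2|w_i'|^2+\Big(1-\frac{\tau^2}{\tau_i^2}\Big)|w_i|^2\Big].
\]
We have $L_0Q'=0$. Writing $u_i=Q_i'y_i$ and integrating by parts gives
\[
\cB_0(u)=\sum_ip_i\ell_i^2\int Q_i'^2|y_i'|^2
+\frac{p_1p_2}\delta\int_IQ_1'Q_2'\,|y_1-y_2|^2 .
\]
So $\cB_0\ge0$, and its kernel is spanned by $Q'$. As $\cB_0$ is the square of
an $H^1$ norm minus a compact form, it is coercive on the functions orthogonal
to $Q'$.

Any state close to $\bQ_v$ can be translated into the form $\bQ_v+(\eta,\zeta)$
with $\eta$ orthogonal to $Q'$. Then
\[
E-vP-E_B=\sum_i\frac{\mu_i}2\int(\zeta_i+v\eta_i')^2+\frac12\cB_0(\eta)
+O(\|\eta\|_{H^1}^3).
\]
The remainder is cubic because, by \eqref{force}, the quadratic expansion of $V$
is exact unless $\big||\av Q|-\delta\big|\le|\av\eta|$. This happens on a set of
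length $O(\|\eta\|_\infty)$. Hence $E-vP-E_B$ is comparable to the squared
distance from the translates of $\bQ_v$, as long as that distance is small.
Conservation of $E-vP$ and continuity in time prove (iii).

The analogue of (iii) is false for the model of \cite{bv}. There the twiston
tends on one side, say as $z\to+\infty$, to a point $(0,\chi_\infty)$ on the
line of ground states $\phi=0$. Cut off its tail so that it equals this point
for $z>z_0$, which is a small change when $z_0$ is large. Add the velocity
$\chi_t=\varepsilon L^{-1/2}$ on $[z_0+L,z_0+2L]$, which has norm $\varepsilon$.
For $z>z_0+t$ the exact solution has $\phi=0$, and $\chi$ is a free wave. At
$t=L/2$ and $z=z_0+3L/2$, d'Alembert's formula gives
$\chi-\chi_\infty=\varepsilon\sqrt L/2$, which is as large as we please.

The proof of (iv) starts by showing that the twiston cannot trap a vibration.
Call $u\ne0$ a {\it trapped mode} if $L_\tau u=0$ for some real $\tau$, $u$ is
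bounded, and each component with $\tau_i<|\tau|$ vanishes outside the core. This
covers internal modes, embedded eigenvalues and threshold resonances. At
$\tau=0$ the trapped modes are the multiples of $Q'$. {\it We claim that under
\eqref{cond} there are no others.}

The model is symmetric in the two indices, so we label them with
$\tau_1<\tau_2$. Put $\rho=\tau_2/\tau_1$, $\lambda=(1-\rho^{-2})^{1/2}$ and
$\nu=(\beta_2-\beta_1)\tau$. By \eqref{cond} and \eqref{ai},
\[
a_i\le\hat\delta\le\tfrac19,\qquad \sum p_ia_i\le\tfrac{10}9\delta,\qquad
\rho\hat\delta\le\tfrac12,\qquad \lambda\ge2\hat\delta^2 .
\]
The $\beta_i$ have the same sign and $|\beta_i|\tau_i\ell_i=|v|/c_i<1$, so
$|\nu|a\le\hat\delta|\tau|/\tau_1$. For a trapped mode each $w_i$ is
exponentially decaying, constant or zero outside the core, with nonzero
constants possible only if $|\tau|=\tau_i$. Integration by parts therefore gives
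$\cB_\tau(u)=\cB_\tau(u,Q')=0$. We write $\|\cdot\|_I$ for the norm of $L^2(I)$.
We shall use the inequality $\|y\|_I\le(2a/\pi)\|y'\|_I$, valid if $y$ vanishes
at $0$ or at both ends of $I$. There are three ranges of $\tau$.

First let $0<|\tau|\le\tau_1$. Consider any $u$ with finite $E_1,E_2$ and
$\av{u(0)}=0$, and put $y=p_1w_1+p_2e^{i\nu x}w_2$, so that $|y|=|\av u|$. Since
$\|w_2\|_\infty^2\le\|w_2\|_2\|w_2'\|_2\le E_2/(2p_2\ell_2\lambda)$, we have
\[
a\|y'\|_I\le\sum_ia_i\sqrt{p_iE_i}+|\nu|a\sqrt{p_2a_2E_2/\lambda}
\le\Big(\frac13+\frac1{\sqrt2}\Big)\sum_i\sqrt{p_ia_iE_i}.
\]
It follows that
\[
\frac1\delta\|y\|_I^2\le\frac4{\pi^2}\Big(\frac13+\frac1{\sqrt2}\Big)^2
\frac{10}9\,(E_1+E_2)\le\frac12(E_1+E_2).
\]
So $\cB_\tau$ is positive definite on the hyperplane $\av{u(0)}=0$. On the other
hand, direct substitution gives
$\cB_\tau(Q')=-\tau^2\sum\mu_i\int Q_i'^2<0$. A trapped mode and $Q'$ would span
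a plane on which $\cB_\tau\le0$. That plane would meet the hyperplane in a
nonzero vector, which is a contradiction.

Next let $\tau_1<|\tau|\le\tau_2$, so that $|\nu|a\le1/2$. For a trapped mode
$w_1$ and $w_1'$ vanish at $\pm a$, and on the core
\[
w_1''+K^2w_1=-\frac{p_2e^{i\nu x}w_2}{\delta\ell_1^2},\qquad
K^2a^2=a_1^2\Big(\frac{\tau^2}{\tau_1^2}-1+\frac{p_1}\delta\Big)
\le\frac14+\frac{10}{81}.
\]
Thus $\cos Kx>0$ on $I$, and $\int_Ie^{i\nu x}w_2\cos Kx\,dx=0$. This implies
\[
|w_2(0)|\cos\tfrac12\le\sup_I|w_2-w_2(0)|\le\sqrt a\,\|w_2'\|_I .
\]
Since $\sqrt2/\cos\frac12+2/\pi<9/4$, we get $\|w_i\|_I\le\frac94a\|w_i'\|_I$
for both components. With $\Theta=\sum p_i\ell_i^2\|w_i'\|_I^2$ we then have
\[
\frac1\delta\|\av u\|_I^2\le\frac{81}{16\,\delta}\sum_ip_ia_i^2\;\Theta
\le\frac58\Theta,\qquad
p_1\rho^2\|w_1\|_I^2\le\frac{4\rho^2a_1^2}{\pi^2}\Theta\le\frac\Theta{\pi^2}.
\]
So $0=\cB_\tau(u)\ge(\frac38-\pi^{-2})\Theta$. Hence $u$ vanishes on the core,
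and then everywhere by uniqueness for linear differential equations. Finally,
if $|\tau|>\tau_2$, then $u$ vanishes outside the core and again everywhere.
The claim is proved.

We now convert this into an estimate. Introduce the symplectic form and the
tangent vectors of the twiston family,
\[
\Omega\big((\eta,\zeta),(\tilde\eta,\tilde\zeta)\big)
=\sum_i\mu_i\int(\eta_i\tilde\zeta_i-\zeta_i\tilde\eta_i),\qquad
Z_1=\partial_x\bQ_v,\quad Z_2=\partial_v\bQ_v .
\]
Differentiating \eqref{prof} gives $(L_0\partial_vQ)_i=-2vQ_i''/\omega_i^2$, and
therefore
\begin{equation}\label{mass}
-\Omega(Z_1,Z_2)=P'(v)=\sum_i\mu_i\int Q_i'^2+\cB_0(\partial_vQ)>0 .
\end{equation}
Define
\[
Y_\tau(u)=\Omega\big((u,-i\tau u-vu'),Z_2\big)
=-\sum_i\mu_i\int u_i\,(Q_i'+2v\partial_vQ_i'-i\tau\partial_vQ_i),
\]
so that $Y_0(Q')\ne0$. Take $v=v_0$, $J=[-a-1,a+1]$ and $J'=[-a-2,a+2]$.
{\it For every $\Lambda$ there is a constant $C_\Lambda$ such that, if
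$|\tau|\le\Lambda$, $u\in H^1$ and $L_\tau u=F_1+F_2'$ with $F_1,F_2\in L^1$,
then}
\begin{equation}\label{res}
\sup_{J'}|u|\le C_\Lambda\big(\|F_1\|_1+\|F_2\|_1+|Y_\tau(u)|\big).
\end{equation}

Suppose not. Then there is a sequence along which $\sup_{J'}|u|=1$, the bracket
tends to zero and $\tau$ converges. For $x>a$ each component $w=w_i$ satisfies
\[
w''-\sigma^2w=G_1+G_2',\qquad \sigma^2=(1-\tau^2/\tau_i^2)/\ell_i^2,\qquad
\|G_1\|_1+\|G_2\|_1\to0 .
\]
Take any root with ${\rm Re}\,\sigma\ge0$. The function $y=w'+\sigma w-G_2$ lies
in $L^2+L^1$ and solves $y'=\sigma y+G_1+\sigma G_2$. Hence
\[
y(x)=-\int_x^\infty e^{\sigma(x-x')}(G_1+\sigma G_2)(x')\,dx',
\]
which tends to zero uniformly along the sequence. Integrating
$w'+\sigma w=y+G_2$ gives $|w(x)|\le|w(a)|+o(1)(1+|x|)$. The same holds for
$x<-a$.

The equation now shows that $w-\int_0^xG_2$ is locally bounded, with second
derivative locally bounded in $L^1$. A subsequence therefore converges locally
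uniformly to some $u\ne0$ with $L_\tau u=0$. By dominated convergence
$Y_\tau(u)=0$. In the limit $w'\pm\sigma w=0$ for $\pm x>a$, so $u$ is bounded.
If $|\tau|>\tau_i$, both imaginary roots $\sigma$ are allowed, and $w_i$
vanishes outside the core. Thus $u$ is a trapped mode. Then $\tau=0$ and $u$ is
a multiple of $Q'$, which contradicts $Y_0(Q')\ne0$. This proves \eqref{res}.

We can now follow the nonlinear evolution. By (iii), \eqref{mass} and the
implicit function theorem there are $C^1$ functions $X(t)$ and $v(t)$ such that
\[
U(t,X(t)+x)=\bQ_{v(t)}(x)+\bu(t,x),\qquad \Omega(\bu,Z_1)=\Omega(\bu,Z_2)=0 .
\]
Here $\bu=(\eta,\zeta)$, the $Z_j$ are taken at $v(t)$, and
$\|\bu\|_{H^1\times L^2}+|v-v_0|\le C\varepsilon$. The equations of motion become
\begin{equation}\label{evol}
\partial_t\binom{\eta_i}{\zeta_i}=
\binom{\zeta_i+v\eta_{i,x}}
{v\zeta_{i,x}+c_i^2\eta_{i,xx}-\omega_i^2\eta_i+\omega_i^2f}
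+\big[(\dot X-v)(Z_1+\bu_x)-\dot vZ_2\big]_i ,
\end{equation}
with $f=S(\av{Q+\eta}/\delta)-S(\av Q/\delta)$. For small $\varepsilon$ the
source $f$ is supported in $J$, and $|f|\le C|\eta|$.

Let $n(t)=\sup_J|\eta|$. The source equals its linear part $1_I\av\eta/\delta$,
with $I$ the core at velocity $v(t)$, except on a set of length $O(n)$. So the
nonlinear part has $L^1$ norm $O(n^2)$. Let ${\cal A}\bu$ denote the first
column on the right of \eqref{evol}, with $f$ replaced by its linear part. The
operator ${\cal A}$ is skew with respect to $\Omega$, and ${\cal A}Z_1=0$,
${\cal A}Z_2=-Z_1$. Hence $\Omega({\cal A}\bu,Z_j)=0$. Differentiating the two
orthogonality conditions gives a linear system for $\dot X-v$ and $\dot v$. Its
matrix is invertible for small $\varepsilon$ by \eqref{mass}, and so
\begin{equation}\label{mod}
|\dot X-v|+|\dot v|\le Cn^2 .
\end{equation}

It remains to show that $\bu$ leaves the core. Fix $T>0$ and let $\iint$ denote
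integration over $[0,T]\times\mathbb R$. Fix a smooth even convex function
$\psi$ equal to $|x|$ for $|x|\ge1$, and let $\theta=e^{-\alpha\psi}$. We shall
choose a large cutoff $\Lambda$, then a small $\alpha$, and then
$\varepsilon_0$. No constant depends on $T$ or $\varepsilon$, and dependence on
$\Lambda$ or $\alpha$ is shown by subscripts. For each component, with the index
dropped and $v=v(t)$, put
\begin{gather*}
\Gamma=c^2-v^2,\qquad \xi=\zeta+v\eta_x,\qquad d=\eta_x+\beta\xi,\\
W=\theta d+\theta'\eta,\qquad
\Pi=\frac{c^2}\Gamma\xi^2+\Gamma d^2-\omega^2\eta^2 .
\end{gather*}
Summing over the two components, define
\begin{gather*}
N_0^2=\int_0^T\!\!\int_{J'}\eta^2,\qquad
N^2=\int_0^T\!\!\int_J(\eta^2+\eta_x^2+\zeta^2),\\
M^2=N^2+\iint W^2+\varepsilon^2 .
\end{gather*}
These are finite, and $\int_0^Tn^2\,dt\le CN^2$. We shall bound $M$ by $N_0$
using virial identities, and then $N_0$ by a small multiple of $M$ using
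\eqref{res}.

Suppose for a moment that $v$ is constant and the last bracket in \eqref{evol}
is absent. Then $\xi=\eta_t$ and $d=D\eta$, where $D=\partial_x+\beta\partial_t$,
and the equation reads
$(c^2/\Gamma)\eta_{tt}-\Gamma D^2\eta+\omega^2\eta=\omega^2f$. Multiplying it by
$d$ and by $\eta$ gives
\begin{gather*}
\partial_t\Big(\frac{c^2}\Gamma\xi d\Big)-\frac12D\Pi=\omega^2fd,\\
\partial_t\Big(\frac{c^2}\Gamma\xi\eta\Big)-\Gamma D(\eta d)+2\Gamma d^2-\Pi
=\omega^2f\eta .
\end{gather*}
We also have $2\Gamma\eta d=\Gamma D(\eta^2)$. In these three identities each
time derivative acts on a quadratic form in $(\eta,\eta_x,\zeta)$ whose
coefficients are smooth in $v$.

Integrate such a form against a smooth weight $\Phi(x)$, with $\Phi$ and $\Phi'$
bounded. Along the true flow its derivative acquires three kinds of extra terms.
They come from the variation of the coefficients, from
$(\dot X-v)Z_1-\dot vZ_2$, and from $(\dot X-v)\bu_x$, where the derivative is
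moved onto $\Phi$. By \eqref{mod} each is $O(\varepsilon n^2)$. For solutions of
finite energy these computations are justified by first mollifying \eqref{evol}
in $x$. We obtain
\begin{gather}
\iint\Phi'\,\Pi\simeq2\omega^2\iint\Phi fd,\label{I1}\\
\iint\big[\Gamma\Phi'\eta d+\Phi(2\Gamma d^2-\Pi)\big]
\simeq\omega^2\iint\Phi f\eta,\label{I2}\\
2\iint\Gamma\Phi\,\eta d\simeq-\iint\Gamma\Phi'\eta^2,\label{I3}
\end{gather}
where $\simeq$ allows an error of at most
$C(\|\Phi\|_\infty+\|\Phi'\|_\infty)(\varepsilon^2+\varepsilon N^2)$.

Add \eqref{I1} with $\Phi=\int_0^x\theta^2$ to \eqref{I2} with $\Phi=\theta^2$,
and use \eqref{I3} with $\Phi=\theta\theta'$. The result is
\[
\iint\Gamma\big[2W^2-\alpha\psi''\theta^2\eta^2\big]
\simeq\omega^2\iint f\Big(2d\int_0^x\theta^2+\theta^2\eta\Big).
\]
Both $\psi''$ and $f$ are supported in $J$, and $\theta\le1$. Once $\varepsilon$
is small in terms of $\alpha$, this gives
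\begin{equation}\label{MN}
M^2\le CN^2+C_\alpha\varepsilon^2 .
\end{equation}

Next let $G(x)=\int_0^T\theta^2\eta^2\,dt$, so that $G(0)\le CN^2$. We have
\[
\partial_x(\theta^2\eta^2)=2\theta\eta W-\beta\,\partial_t(\theta^2\eta^2)
+2\beta\theta^2\eta\,(\eta_t-\xi),
\]
and $\|\eta_t-\xi\|_2+|\dot\beta|\le Cn^2$. Integrate over $[0,T]\times[0,x]$.
The maximum $G_*$ of $G$ between $0$ and $x$ then obeys
$G_*\le CM^2+2M(|x|G_*)^{1/2}$. Therefore
\begin{equation}\label{hardy}
\int_0^T\theta^2\eta^2\,dt\le C(1+|x|)M^2 .
\end{equation}

We use \eqref{I1} three more times, always with $\Phi(0)=0$, noting that
$\xi^2+d^2$ is comparable to $\eta_x^2+\zeta^2$. A fixed weight with
$1_J\le\Phi'\le1_{J'}$ gives
$N^2\le C(N_0^2+N_0N+\varepsilon^2+\varepsilon N^2)$. Together with \eqref{MN}
this yields
\begin{equation}\label{MN0}
M^2\le CN_0^2+C_\alpha\varepsilon^2 .
\end{equation}
A fixed compactly supported $\Phi'\ge1_{J'}$, and then $\Phi'=\theta^3$, give
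with the help of \eqref{hardy}
\begin{equation}\label{weighted}
\int_0^T\!\!\int_{J'}\eta_t^2\le CM^2,\qquad
\iint\theta^3(\eta^2+\eta_x^2+\zeta^2)\le C_\alpha M^2 .
\end{equation}

To estimate $N_0$, let a hat denote $\int_0^Te^{i\tau t}(\cdot)\,dt$ and put
$h=\hat\eta$. High frequencies are controlled by the first bound in
\eqref{weighted}. Integration by parts in $t$ and Plancherel's theorem give, for
$\Lambda\ge1$,
\begin{equation}\label{high}
\int_{|\tau|>\Lambda}\|h\|_{L^2(J')}^2\,d\tau\le C\Lambda^{-2}M^2+C\varepsilon^2 .
\end{equation}

For $|\tau|\le\Lambda$ we freeze the coefficients at $v_0$. Let ${\cal E}$ stand
for any quantity bounded by
$C_{\Lambda,\alpha}(\varepsilon^2+\varepsilon M^2)$. Call a function
$e(\tau,x)$ {\it negligible} if
$\int_{|\tau|\le\Lambda}\|\theta^{3/2}e\|_2^2\,d\tau\le{\cal E}$. By the Schwarz
inequality the same bound then holds with $\|\theta^2e\|_1$ in place of
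$\|\theta^{3/2}e\|_2$. The boundary terms at $t=0,T$ are negligible. By
\eqref{mod} and \eqref{weighted}, so are the transforms of $(\dot X-v)Z_1$, of
$\dot vZ_2$, and of $O(\varepsilon)$ multiples of $\eta_x$ and $\zeta$. The
difference between $f$ and its linear part at $v_0$ is $O(n)$ on a set of length
$O(\varepsilon)$, so its transform is negligible too. Since
$|\dot X-v_0|\le C\varepsilon$, transforming \eqref{evol} gives
\[
\hat\zeta=-i\tau h-v_0h'+e_1,\qquad L_\tau h=e_2+e_3',\qquad
\hat W=D_\tau(\theta h)+\theta e_4,
\]
where the $e_j$ are negligible and $D_\tau=\partial_x-i\beta(v_0)\tau$.

In each component the commutator of $L_\tau$ with the weight is given exactly by
\[
L_\tau(\theta^2h)=\theta^2L_\tau h
-\ell^2\big[4\theta'D_\tau(\theta h)-2\alpha\psi''\theta^2h\big].
\]
The decisive fact is that $\|\theta'\|_2^2\le C\alpha$. It shows that
$L_\tau(\theta^2h)=F_1+F_2'$ with
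\begin{equation}\label{F}
\int_{|\tau|\le\Lambda}\big(\|F_1\|_1^2+\|F_2\|_1^2\big)\,d\tau
\le C\alpha M^2+{\cal E}.
\end{equation}

For the last term in \eqref{res}, take $\alpha$ small compared with the decay
rate of $Z_2$ and $\partial_vZ_2$. Orthogonality at $v(t)$ gives
$|\Omega(\bu,Z_2|_{v_0})|\le C\varepsilon\|\theta^{3/2}\bu\|_2$. With
\eqref{weighted} and the formula for $\hat\zeta$, this yields
$\int_{|\tau|\le\Lambda}|Y_\tau(h)|^2d\tau\le{\cal E}$. Moreover
$0\le1-\theta^2\le2\alpha(1+|x|)$, so \eqref{hardy} implies
\begin{equation}\label{Y}
\int_{|\tau|\le\Lambda}|Y_\tau(\theta^2h)|^2\,d\tau
\le C_\Lambda\alpha^2M^2+{\cal E}.
\end{equation}

Apply \eqref{res} to $\theta^2h$, noting that $\theta$ is bounded below on $J'$
uniformly for $\alpha\le1$. Equations \eqref{high}--\eqref{Y} and Plancherel's
theorem give
\[
N_0^2\le\big(C\Lambda^{-2}+C_\Lambda\alpha+C_{\Lambda,\alpha}\varepsilon\big)M^2
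+C_{\Lambda,\alpha}\varepsilon^2 .
\]
We insert this into \eqref{MN0} and choose $\Lambda$, $\alpha$ and
$\varepsilon_0$, in that order, so that the multiple of $M^2$ is absorbed. With
these choices fixed, $M^2\le C\varepsilon^2$ for every $T$.

By \eqref{mod}, $\dot v$ is now integrable, so $v(t)$ has a limit
$v_+=v_0+O(\varepsilon)$. By \eqref{weighted}, the local energy
$\sum_i\int\theta^3(\zeta_i^2+c_i^2\eta_{i,x}^2+\omega_i^2\eta_i^2)\,dx$ is
integrable in time. Its derivative is bounded by \eqref{evol}, so it tends to
zero. Then $n\to0$, and $\dot X\to v_+$ by \eqref{mod}. This proves (iv).

The solutions have features that the earlier exact twistons lack. In
\cite{bv,sbm} torsion and stretching share one width. Here their tails have the
independent lengths $\ell_1$ and $\ell_2$, and only the slower field has its
tail length contract to zero as $|v|\to c_*$. The shift by one $CH_2$ unit is
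fixed by symmetry and imposes no relation between the couplings. The barriers to
rigid rotation and rigid translation are the maxima of $V(q_1,-1)$ and
$V(-1,q_2)$. They occur at $q_i=m_i=g/[(1-\delta)p_i]$ and equal
\[
\frac{[(1-\delta)p_i+g]^2}{2(1-\delta)p_i},\qquad i=1,2 .
\]
For example, $p_1=7/8$, $\delta=1/80$ and $g=p_1p_2$ give the ratio
$7(89/149)^2\approx2.5$, in the middle of the range $[2,3]$ quoted for PE in
\cite{bv}. The sound speeds, the optical frequencies and the energy scale remain
free. For these values \eqref{cond} holds whenever $\min\tau_i/\max\tau_i$ lies
between $2/9$ and $0.999$.

Statements (i)--(iii) hold for all admissible parameters. Condition
\eqref{cond} leaves out the velocities near $\pm c_*$ and those at which the two
thresholds nearly coincide, and we make no claim of asymptotic stability there.
Unless the two phonon branches are identical, the measure of this set of
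velocities tends to zero with $\delta$. The radial motion and the discreteness
of the chain lie outside the present model.

\end{document}
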